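# Glueball Regge Trajectories at One Loop for Strings of Any Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop leading Regge trajectory of the folded closed superstring in confining type II backgrounds, including those of Klebanov–Strassler (KS), Maldacena–Núñez (MN) and Witten, without assuming that the string is short or long. The result is an integral of two Hill discriminants. It obeys $J<2+E^2/4\pi T$ at every energy, where $T$ is the corrected string tension. For long strings we derive the expansion $J=E^2/4\pi T-c_0\mu^{1/2}+2-c_1\mu^{-1/2}-\dots$ to all orders in $1/\mu$, with $\mu\propto E$. The constant is exactly 2 in every background, and every other correction is a half-integer power. The coefficient $c_0$, a free parameter in effective string theory, is found in closed form and is positive, so the folds acquire a calculable mass. We also correct the intercept and the term linear in $E$ found earlier for short strings.

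## 1 Introduction

The lightest glueballs of each spin are expected to lie on a nearly linear Regge trajectory, and at large spin to be folded rotating closed strings. In a confining gauge theory with a supergravity dual, the deviations from linearity can be calculated on the worldsheet.

Pando Zayas, Sonnenschein and Vaman [1] began this calculation in the KS and MN backgrounds [2,3]. They kept the first order in the worldsheet masses and reported

$$J=\tfrac12\alpha'(E-z_0)^2,\qquad z_0=\pi\left(\tfrac32m_0-4\ell\right),\tag{1.1}$$

where $m_0$ and $\ell$ are bosonic and fermionic mass parameters. This approximation requires a string much shorter than the curvature radius. Bigazzi, Cotrone, Martucci and Pando Zayas [4] treated the short and long limits separately in Witten's model [5]. They found that the leading effect for long strings is a shift of the tension. The short-string regime is also described by the zero-mode quantum mechanics of Brower, Polchinski, Strassler and Tan [6].

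The subleading terms at large spin have since been studied in effective string theory. For open strings, Hellerman and Swanson found a universal intercept and a $J^{1/4}$ term with a free coefficient [7]. They later derived the allowed powers of $J$ in a Liouville model [8]. The folded closed string was left open in [7], because the effective action is singular at the folds. Sever and Zhiboedov conjectured that the folds behave as masses [9]. Sonnenschein and Weissman inserted such masses as a regulator and obtained the asymptotic intercept 2 [10], while another renormalization of the Nambu–Goto string gives a different value [11].

A critical superstring needs no regulator at the folds, so it should determine both the intercept and the fold mass. We show that it does. At one loop, for any length of the string,

$$J=\frac{E^2}{4\pi T}+2-\sum_{b}\mathcal B(\alpha'm_bE)-\sum_{f}\mathcal F(\alpha'm_fE).\tag{1.2}$$

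Here $m_b$ and $m_f$ are the boson and fermion masses on a straight string. The functions $\mathcal B$ and $\mathcal F$ are explicit and independent of the background. We prove that they are positive, and that their expansions at large argument contain only half-integer powers. In particular,

$$J=\frac{E^2}{4\pi T}-\frac{\zeta(3/2)}{4\pi}\Big[(\sqrt2-1)\sum_b\sqrt{m_b}+\sqrt2\sum_f\sqrt{m_f}\Big]\sqrt{\alpha'E}+2+O(E^{-1/2}).\tag{1.3}$$

This establishes, at one loop, the form of the closed-string trajectory conjectured in [9], and it supplies the coefficient. It also derives the intercept of [10] from the ten-dimensional string.

Section 2 describes the classical solution and section 3 quantizes it in flat space. Section 4 derives the fluctuation operators, and section 5 obtains the trajectory, the bound and the two limits. Section 6 discusses consequences for the spectrum. The appendices contain the spectral analysis.

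## 2 Classical Regge trajectories

Consider a Poincaré-invariant type II background whose string-frame warp factor has a smooth nonzero minimum. In normal coordinates around the minimum,

$$ds^2=e^{2A(y)}dX^\mu dX_\mu+g_{mn}(y)\,dy^mdy^n,\qquad e^{2A}=1+\tfrac12\sum_bm_b^2y_b^2+O(y^3).\tag{2.1}$$

We have set $A(0)=0$, so the classical confining tension is $T_0=1/2\pi\alpha'$. The folded string lies at $y=0$:

$$X^0=R\tau,\qquad X^1+iX^2=R\sin\sigma\,e^{i\tau},\qquad E=\frac R{\alpha'},\qquad J=\frac{R^2}{2\alpha'}.\tag{2.2}$$

Its folds are at $\sigma=\pm\pi/2$.

Let $m$ be the largest of the $m_b$, and define

$$g=\alpha'm^2,\qquad \mu=mR=\alpha'mE=\sqrt{2gJ}.\tag{2.3}$$

Similarly $\mu_b=m_bR$ and $\mu_f=m_fR$. The loop expansion is the expansion in $g$ at fixed $\mu$, at zero string coupling. Short and long strings have $\mu\ll1$ and $\mu\gg1$ respectively.

Translations in $\tau$ are generated on this solution by $RE-J$. We use the standard semiclassical prescription [12,1], in which the energy shift at fixed $J$ is the zero-point energy of this generator:

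$$R\,\delta E=\mathcal E\equiv\lim_{\epsilon\to0}\frac12\sum(-1)^F\omega\,e^{-\epsilon\omega^2},\qquad\text{so that}\qquad J=\frac{\alpha'}2E^2-\mathcal E.\tag{2.4}$$

The sum runs over the physical fluctuations.

## 3 Quantum corrections in flat space: the intercept

In flat space the frequencies can be read from the exact spectrum. In the light-cone gauge built on $X^0\pm X^3$, the mass-shell condition gives $\frac{\alpha'}2E^2-J=N+\tilde N-J$. For each chirality, the oscillators raise this quantity as follows.

- The two level-$n$ bosons in the plane of rotation raise it by $n-1$ and $n+1$.
- The other six bosons raise it by $n$.
- Four level-$n$ fermions raise it by $n-\frac12$, and four by $n+\frac12$.
- The four oscillators formed from fermion zero modes raise it by $\frac12$.

The oscillator with $n-1=0$ is the one that condenses to form (2.2). For each chirality there remain seven bosonic towers $1,2,3,\dots$, one planar tower $2,3,4,\dots$, and eight fermionic towers $\frac12,\frac32,\dots$. The $1/\epsilon$ terms in (2.4) cancel, and

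$$\mathcal E=-\frac7{12}-\frac{13}{12}-\frac8{24}=-2.\tag{3.1}$$

The prescription therefore reproduces the exact leading trajectory $J=\frac{\alpha'}2E^2+2$.

This settles a question left open in [1], where the planar mode of frequency 1 was found to be missing. That mode is indeed absent, and it accounts for half of the intercept. The other half arises because the fermionic frequencies are half-integers. The vanishing intercept favored in [1] belongs to states of lower spin at the same mass level.

## 4 Quadratic fluctuations in confining backgrounds

### 4.1 Bosonic sector

The warp factor has no linear term, and Poincaré invariance forbids components of $H$ along Minkowski space. Hence $\delta X^\mu$ and $y$ do not mix at quadratic order, and the $B$-field first contributes at cubic order. The planar tower is the same as in flat space.

Since $X'^2-\dot X^2=2R^2\cos^2\sigma$, the seven transverse bosons, including $X^3$, have frequencies determined by the Mathieu operator of [1]:

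$$\left(-\partial_\sigma^2+\mu_b^2\cos^2\sigma\right)y_b=\omega^2y_b,\qquad y_b(\sigma+2\pi)=y_b(\sigma).\tag{4.1}$$

### 4.2 Fermionic sector

The usual procedure boosts the spinors to the rest frame of the string. That boost is infinite at the folds, which obscures the matching conditions there. We avoid it.

Put $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $\rho_\pm=\partial_\pm X^\mu\Gamma_\mu$. In the Cartesian frame the pullbacks of the spin connection and of $H$ vanish at $y=0$. The quadratic Green–Schwarz action [13] reduces to

$$\mathcal L_F\propto i\left(\bar\theta^1\rho_-\partial_+\theta^1+\bar\theta^2\rho_+\partial_-\theta^2+2\,\bar\theta^1\rho_-\mathcal S\rho_+\theta^2\right).\tag{4.2}$$

Here $\mathcal S$ is the constant Ramond–Ramond bispinor at $y=0$. For a three-form or four-form flux it is $\pm\frac{1}{8\,p!}e^\phi F_{a_1\dots a_p}\Gamma^{a_1\dots a_p}$. The frame is single valued, so the $\theta^I$ are periodic.

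Under $SO(1,2)\times SO(7)$, each $\theta^I$ is a real $(\mathbf2,\mathbf8)$. The tangent vectors are null:

$$\partial_\pm X=R(1,\cos\varphi_\pm,\sin\varphi_\pm),\qquad\varphi_+=\tau+\sigma,\qquad\varphi_-=\tau-\sigma+\pi.$$

In the bilinears (4.2), each $\rho_\pm$ is therefore a rank-one matrix on the two-component index:

$$R\begin{pmatrix}1+\cos\varphi_\pm&\sin\varphi_\pm\\ \sin\varphi_\pm&1-\cos\varphi_\pm\end{pmatrix}=\lambda_\pm\lambda_\pm^T,\qquad\lambda_\pm=\sqrt{2R}\begin{pmatrix}\cos(\varphi_\pm/2)\\ \sin(\varphi_\pm/2)\end{pmatrix}.\tag{4.3}$$

Lorentz invariance of the flux gives $\mathcal S=i\sigma_2\otimes\mathsf s$, with $\mathsf s$ a real $8\times8$ matrix.

The action then depends only on $\chi^1=\lambda_-^T\theta^1$ and $\chi^2=\lambda_+^T\theta^2$. The other components drop out, which is kappa symmetry. The $\lambda_\pm$ have constant norm, so this change of variables is regular everywhere. Using $\partial_\pm\lambda_\mp=0$ and $\lambda_-^Ti\sigma_2\lambda_+=-2R\cos\sigma$, we obtain

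$$\mathcal L_F\propto i\left(\chi^1\partial_+\chi^1+\chi^2\partial_-\chi^2-4R\cos\sigma\,\chi^1\mathsf s\,\chi^2\right).\tag{4.4}$$

Two properties follow from (4.3). First, $\lambda_\pm$ change sign under $\sigma\to\sigma+2\pi$, so **the $\chi^I$ are antiperiodic**. Second, a shift of $\tau$ acts on $\lambda_\pm$ as a spatial rotation, so the frequencies of the $\chi^I$ are those of $RE-J$.

Constant orthogonal rotations of $\chi^1$ and $\chi^2$ bring $2\mathsf s$ to diagonal form with entries $m_f\ge0$. The same steps for a straight string, with $\varphi_+=0$ and $\varphi_-=\pi$, identify the $m_f$ as its fermion masses. Each component obeys

$$\partial_+\chi^1=\mathcal M\chi^2,\qquad\partial_-\chi^2=-\mathcal M\chi^1,\qquad\mathcal M=\mu_f\cos\sigma.$$

For $u=\chi^1+\chi^2$ and $v=\chi^1-\chi^2$ these equations read $\dot u=-(\partial_\sigma+\mathcal M)v$ and $\dot v=(-\partial_\sigma+\mathcal M)u$. There is thus one fermionic oscillator for each eigenfunction of

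$$\left(-\partial_\sigma^2+\mathcal M^2+\mathcal M'\right)u=\omega^2u,\qquad u(\sigma+2\pi)=-u(\sigma).\tag{4.5}$$

At $\mu_f=0$ we recover the half-integer towers of section 3. No frequency vanishes at any $\mu_f$, because the only candidate zero mode, $e^{\mu_f\sin\sigma}$, is periodic. The vacuum is therefore the continuation of the leading flat-space trajectory.

### 4.3 The KS, MN and Witten backgrounds

The straight-string masses are known [4,14]. We check them for KS and MN, because the fermion masses differ from those used in [1].

Near the KS tip, with radial coordinate $\hat\tau$ and the standard one-forms $g^i$, the internal metric is

$$r_0^2\left[\tfrac12(g^5)^2+(g^3)^2+(g^4)^2+\tfrac12d\hat\tau^2+\tfrac14\hat\tau^2\big((g^1)^2+(g^2)^2\big)\right],\qquad r_0^2=6^{-1/3}a_0^{1/2}g_sM\alpha'.$$

The warp factor is $e^{2A}=1+a_1\hat\tau^2/2a_0+\dots$, with $a_0\approx0.718$ and $a_1=6^{2/3}/18$. Three bosons therefore have $m^2=2a_1/(a_0r_0^2)$.

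In an orthonormal frame with $e^i\propto g^i$ and $e^6\propto d\hat\tau$, the flux at the tip is

$$e^\phi F_3=q\left[e^{534}+\tfrac13\left(e^{512}+e^{613}+e^{624}\right)\right],\qquad q=\frac{g_sM\alpha'}{\sqrt2\,r_0^3}.\tag{4.6}$$

The last three terms survive because the two-sphere shrinks as their coefficients vanish. Contraction with gamma matrices gives $q\,\Gamma^{534}[1+\frac13(A_1+A_2+A_3)]$, where

$$A_1=-\Gamma^{1234},\qquad A_2=-\Gamma^{4561},\qquad A_3=-\Gamma^{5362}.$$

These are commuting traceless involutions with $A_1A_2A_3=-1$. The bracket vanishes on a quarter of the spinors and equals $4/3$ on the rest. Thus two fermions are massless and six have $m_f=q/3=m/\sqrt2$.

For MN one has $e^{2A}=1+\frac49\hat\tau^2+\dots$ with $y^2=g_sN\alpha'\hat\tau^2$. The flux has the form (4.6) with $q=2/\sqrt{g_sN\alpha'}$, and the mass ratios are the same.

| | $g=\alpha'm^2$ | Massive bosons | Massive fermions |
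|---|---|---|---|
| KS | $2/(3a_0^{3/2}g_sM)$ | 3 of mass $m$ | 6 of mass $m/\sqrt2$ |
| MN | $8/(9g_sN)$ | 3 of mass $m$ | 6 of mass $m/\sqrt2$ |
| Witten | $27/(4\lambda_{\rm YM})$ | 2 of mass $m$ | 8 of mass $m/2$ |

*Table 1. Worldsheet masses. The last row is taken from [4], with its convention for the 't Hooft coupling.*

Each spectrum satisfies the condition for one-loop finiteness,

$$\sum_bm_b^2=\sum_fm_f^2.\tag{4.7}$$

This is the only relation among the masses that we use below.

## 5 Quantum corrected Regge trajectories in confining backgrounds

With $x=\sigma-\pi/2$, the operators (4.1) and (4.5) become

$$L_\eta=-\partial_x^2+\mu^2\sin^2x-\eta\mu\cos x.\tag{5.1}$$

Bosons have $\eta=0$ and are periodic. Fermions have $\eta=1$ and are antiperiodic. When we discuss a single field, $\mu$ stands for its $\mu_b$ or $\mu_f$, and $\mathcal M=\mu\cos\sigma$.

We first separate the shift of the tension. From the zero-point sum of each field we subtract the local energy

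$$\int_0^{2\pi}\!d\sigma\!\int\frac{dk}{4\pi}\sqrt{k^2+\mathcal M^2}\,e^{-\epsilon(k^2+\mathcal M^2)}=\frac1{2\epsilon}-\int_0^{2\pi}\!\frac{d\sigma}{8\pi}\,\mathcal M^2\left(\ln\epsilon\mathcal M^2+C\right)+o(1),\tag{5.2}$$

where $C$ is a numerical constant. Call the finite remainder $\Omega_\eta(\mu)$.

When (5.2) is summed over the fields, (4.7) removes $C$ and $\ln(\epsilon R^2\cos^2\sigma)$. Adding the planar tower cancels the $1/\epsilon$ terms and gives

$$\mathcal E=\pi R^2\delta T-\frac{13}{12}+\sum_{b=1}^7\Omega_0(\mu_b)-\sum_{f=1}^8\Omega_1(\mu_f),\tag{5.3}$$

$$\delta T=-\frac1{8\pi}\Big(\sum_bm_b^2\ln m_b^2-\sum_fm_f^2\ln m_f^2\Big).\tag{5.4}$$

This $\delta T$ is the known correction to the tension of a straight string [4,14]. We write $T=T_0+\delta T$.

Let $\Delta_\eta(\nu)$ be the Hill discriminant, that is, the trace of the monodromy of $(L_\eta+\nu^2)\psi=0$ over a period $2\pi$. Appendix A shows that

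$$\Omega_\eta(\mu)=\int_0^\infty\frac{d\nu}{2\pi}\Big[\ln\big(\Delta_\eta(\nu)-2(-1)^\eta\big)-W(\nu)\Big],\qquad W(\nu)=\int_0^{2\pi}\!\sqrt{\nu^2+\mathcal M^2}\,d\sigma.\tag{5.5}$$

Determinant formulas of this kind were used for the folded string in $AdS_5$ in [15]. At $\mu=0$ we have $\Delta_\eta=2\cosh2\pi\nu$, so $\Omega_0(0)=-1/12$ and $\Omega_1(0)=1/24$.

### 5.1 Bosonic corrections

Define $\mathcal B(\mu)=\Omega_0(\mu)+\frac1{12}$. The bosonic equation is $\psi''=Q\psi$, with $Q=\nu^2+\mathcal M^2>0$. Its monodromy matrix has positive entries, so there is a Floquet solution with $\psi>0$ and $\psi'>0$.

The function $p=\psi'/\psi$ is positive and periodic, and it satisfies $p'+p^2=Q$. The discriminant is $\Delta_0=2\cosh\gamma$, with $\gamma=\int p\,d\sigma$. Dividing the equation for $p$ by $p$ and integrating gives $\int p=\int Q/p$. Therefore

$$\gamma=\frac12\int_0^{2\pi}\Big(p+\frac Qp\Big)d\sigma\ \ge\ W.$$

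For $\mu>0$ we have $W>2\pi\nu$, and hence

$$\mathcal B(\mu)\ \ge\ \frac1\pi\int_0^\infty d\nu\,\ln\frac{1-e^{-W}}{1-e^{-2\pi\nu}}\ >\ 0.\tag{5.6}$$

### 5.2 Fermionic corrections

Define $\mathcal F(\mu)=\frac1{24}-\Omega_1(\mu)$. For $\nu>0$ the fermionic equation is equivalent to

$$\Psi'=(\mathcal M\sigma_3+\nu\sigma_1)\Psi.$$

The matrix on the right is traceless and has norm $\sqrt{\nu^2+\mathcal M^2}$. The monodromy thus has unit determinant and norm at most $e^W$, which gives $\Delta_1\le2\cosh W$. This is opposite to the bosonic inequality, and the fermionic sign in (5.3) compensates for the difference. For $\mu>0$,

$$\mathcal F(\mu)\ \ge\ \frac1\pi\int_0^\infty d\nu\,\ln\frac{1+e^{-2\pi\nu}}{1+e^{-W}}\ >\ 0.\tag{5.7}$$

### 5.3 The trajectory for any length

To one-loop accuracy, $\frac{\alpha'}2E^2-\pi R^2\delta T=E^2/4\pi T$. Equations (2.4) and (5.3) now give

$$\boxed{\,J=\frac{E^2}{4\pi T}+2-\sum_b\mathcal B(\mu_b)-\sum_f\mathcal F(\mu_f)\,}\tag{5.8}$$

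Massless fields drop out, since $\mathcal B(0)=\mathcal F(0)=0$. A finite counterterm proportional to the worldsheet area would only change the relation between $T$ and $T_0$.

By (5.6) and (5.7), every massive field lowers the trajectory, whether it is a boson or a fermion. If any field is massive, the one-loop trajectory satisfies

$$J<2+\frac{E^2}{4\pi T}\qquad\text{for all }\mu>0.\tag{5.9}$$

### 5.4 Short strings

For small $\mu$ we expand the frequencies in (2.4) by ordinary perturbation theory.

The lowest bosonic eigenvalue is $\omega_0^2=\mu^2/2-\mu^4/32+O(\mu^6)$. The two frequencies at level $n\ge1$ have mean $n+\mu^2/4n+O(\mu^4)$.

The two lowest fermionic frequencies are $\frac12\pm\frac\mu2+\frac{\mu^2}8+\dots$. At level $k=\frac32,\frac52,\dots$ the mean is

$$k+\frac{\mu^2}4\Big(\frac1{2k-1}+\frac1{2k+1}\Big)+O(\mu^4).$$

The fermionic sum is even in $\mu$, by the shift $x\to x+\pi$.

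For both kinds of field, the $\mu^2$ term of $\frac12\sum\omega$ is $\frac{\mu^2}4\sum_{n\geq1}1/n$. These terms cancel by (4.7), leaving

$$J=\frac{\alpha'}2E^2+2-\frac1{2\sqrt2}\sum_b\mu_b+\frac1{64\sqrt2}\sum_b\mu_b^3+O(\mu^4).\tag{5.10}$$

The linear term has an independent check. At leading order, the zero-mode description of [6] gives $J$ as the largest eigenvalue of $2+\frac{\alpha'}2(e^{-2A}E^2+\nabla_y^2)$. Expanding around the minimum gives harmonic oscillators, each of which lowers $J$ by $\alpha'm_bE/2\sqrt2$. This agrees with (5.10).

In the notation of [1], $m^2=2m_0^2$. Thus (5.10) replaces the linear coefficient in (1.1) by $z_0=\frac32m_0$, and the intercept by 2. The fermionic term in (1.1) came from a zero mode that antiperiodic fermions do not have.

### 5.5 Long strings

For large $\mu$ the low eigenfunctions of $L_\eta$ are concentrated at the two folds. Let $\xi$ be $\sqrt\mu$ times the displacement from $x=0$ (upper sign) or from $x=\pi$ (lower sign). Then

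$$\frac{L_\eta}\mu=-\partial_\xi^2+\xi^2\mp\eta+\frac1\mu\Big(-\frac{\xi^4}3\pm\frac{\eta\,\xi^2}2\Big)+\dots\tag{5.11}$$

The unperturbed levels are $r=2n+1\mp\eta$. For bosons, each of $r=1,3,5,\dots$ occurs twice. For fermions, $r=0$ occurs once and each of $r=2,4,\dots$ occurs twice. Using $\langle\xi^2\rangle=n+\frac12$ and $\langle\xi^4\rangle=\frac38[(2n+1)^2+1]$, we find

$$\omega_r^2=\mu r-\frac{r^2+1-\eta}8+O(\mu^{-1}).\tag{5.12}$$

This expansion fails for $r$ of order $\mu$, so it cannot simply be summed. Appendix B proves that, to all orders in $1/\mu$,

$$\Omega_\eta(\mu)\ \sim\ -\frac1{12}+\frac\eta8+\Big[\sum_{r>0}\omega_r\Big]_\zeta.\tag{5.13}$$

The bracket means that $\omega_r$ is expanded in $1/\mu$ and each $\sum_rr^{-z}$ is then replaced by

$$Z_0(z)=(1-2^{-z})\zeta(z)\quad\text{or}\quad Z_1(z)=2^{-z}\zeta(z).$$

The bracket contains only the powers $\mu^{1/2-k}$ with $k\ge0$.

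The constant in (5.13) comes from the body of the string, and it equals $\Omega_\eta(0)$. A heavy field loses its Casimir energy, but the gradient of its mass restores exactly the same amount. This is the microscopic counterpart of the cancellation found in effective string theory in [7,10]. Consequently $\mathcal B$ and $\mathcal F$ have no constant term:

$$\mathcal B=(1-\sqrt2)\,\zeta(-\tfrac12)\sqrt\mu-\frac{(1-2\sqrt2)\,\zeta(-\frac32)+(1-2^{-1/2})\,\zeta(\frac12)}{16\sqrt\mu}+O(\mu^{-3/2}),$$

$$\mathcal F=-\sqrt2\,\zeta(-\tfrac12)\sqrt\mu+\frac{\sqrt2\,\zeta(-\frac32)}{8\sqrt\mu}+O(\mu^{-3/2}).\tag{5.14}$$

We insert these in (5.8), use $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$, and return to $\mu=\alpha'mE$. The result is

$$\boxed{\,J\ \sim\ \frac{E^2}{4\pi T}+2-\sum_{k\ge0}c_k\,\mu^{1/2-k}\,}\tag{5.15}$$

with

$$c_0=\frac{\zeta(3/2)}{4\pi}\Big[(\sqrt2-1)\sum_b\sqrt{\frac{m_b}m}+\sqrt2\sum_f\sqrt{\frac{m_f}m}\Big]>0.\tag{5.16}$$

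There is no term linear in $E$, no logarithm, and no negative integer power of $E$.

| | $T/T_0$ | $c_0$ | $c_1$ |
|---|---|---|---|
| KS, MN | $1-\frac34g\ln2$ | $\frac{3\zeta(3/2)}{4\pi}(\sqrt2-1+2^{5/4})\approx1.742$ | $\approx0.0393$ |
| Witten | $1-g\ln2$ | $\frac{\zeta(3/2)}{2\pi}(3+\sqrt2)\approx1.835$ | $\approx-0.0033$ |

*Table 2. Coefficients of the long-string trajectory.*

## 6 Phenomenology

### 6.1 The mass of a fold

A classical folded string with a point mass $M_{\rm fold}$ at each fold has the trajectory [9,10]

$$J=\frac{E^2}{4\pi T}\Big[1-\frac{8\sqrt\pi}3\Big(\frac{M_{\rm fold}}E\Big)^{3/2}+\dots\Big].$$

Matching its $\sqrt E$ term with (5.15) gives

$$M_{\rm fold}^3=\tfrac98\,c_0^2\,mT.\tag{6.1}$$

Thus $M_{\rm fold}\approx1.51\,(mT)^{1/3}$ for KS and MN, and $M_{\rm fold}\approx1.56\,(mT)^{1/3}$ for Witten's model. The equivalence with a point mass concerns this term only.

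### 6.2 Glueball masses and the Pomeron

For $gJ\gg1$, equation (5.15) gives the one-loop glueball masses

$$E^2=4\pi T\Big[J+c_0(2gJ)^{1/4}-2+c_1(2gJ)^{-1/4}+\dots\Big].\tag{6.2}$$

The fold term grows with $J$, so a straight-line fit to high-spin states would not measure the universal intercept.

With $t=E^2$, the leading nonlinearity crosses over from $-t^{1/2}$ to $-t^{1/4}$ near $J\sim1/g$. Both terms have the positive curvature that [1] compared with the soft Pomeron. The constant 2, however, reflects the strong coupling of these models, and we do not identify it with the Pomeron intercept of QCD.

### 6.3 Trajectories in 2+1 dimensions

Section 4.2 used only $SO(1,2)$ invariance. Equations (5.8), (5.9) and (5.15) therefore also hold for duals of confining theories in 2+1 dimensions, provided $H$ has no component along Minkowski space.

## 7 Conclusions

We have obtained the one-loop glueball trajectory for every ratio of string length to curvature radius. It starts from the flat-space value $J=2$ and stays strictly below the line $2+E^2/4\pi T$. At large spin the same constant 2 reappears, together with a series of half-integer powers generated at the folds.

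All of these statements concern the one-loop coefficient (2.4), with $g\to0$ taken before $\mu\to\infty$. We have not computed higher loops. They should correct $T$ and the $c_k$. The effective-theory arguments of [7,8,10] suggest that they leave the constant unchanged, but we have not proved this.

## Appendix A: Evaluation of the zero-point sums

Define

$$K(s)=\mathrm{Tr}\,e^{-sL_\eta},\qquad K_0(s)=\frac1{\sqrt{4\pi s}}\int_0^{2\pi}e^{-s\mu^2\sin^2x}dx,\qquad D=K-K_0.$$

At fixed $\mu$, the short-time heat expansion gives $D=O(s^{3/2})$ and $D'=O(s^{1/2})$. Both functions are bounded at large $s$. Apply the identity

$$\omega\,e^{-\epsilon\omega^2}=\frac1{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\left(e^{-\epsilon\omega^2}-e^{-(s+\epsilon)\omega^2}\right)$$

to the mode sum and to (5.2). Dominated convergence as $\epsilon\to0$ gives

$$\Omega_\eta=-\frac1{4\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\,D(s).\tag{A.1}$$

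We use two standard facts about Hill's equation [16]. The functions $\Delta-2$ and $\Delta+2$ are entire of order $\frac12$ in $-\nu^2$, and their zeros, with multiplicity, are the periodic and antiperiodic eigenvalues respectively. Also, $e^{-2\pi\nu}\Delta\to1$ as $\nu\to\infty$. It follows that

$$\ln\big(\Delta_\eta-2(-1)^\eta\big)-W=-\int_0^\infty\frac{ds}s\,e^{-s\nu^2}D(s).$$

Indeed, both sides vanish as $\nu\to\infty$, and by Hadamard factorization both have $\nu^2$-derivative $\mathrm{Tr}(L_\eta+\nu^2)^{-1}-\partial_{\nu^2}W$. Integrating over $\nu$ and comparing with (A.1) proves (5.5).

## Appendix B: The expansion at large $\mu$

We prove (5.13). Set $w=s\mu$, and split the integral (A.1) at

$$w_*=\kappa\,\mu^{-1/8},\qquad1\le\kappa\le2.$$

A *cutoff term* is a term $C(\mu)\,w_*^{\,l+1/2}$, with $l$ an integer and $C$ independent of $\kappa$.

For any $N$, we will write each part of the integral as a $\kappa$-independent expression, plus finitely many cutoff terms, plus an error $O(\mu^{-N})$ uniform in $\kappa$. The cutoff terms can then be discarded. To justify this, average over $\kappa$ with a bounded signed weight of total mass one that annihilates the finitely many powers $\kappa^{l+1/2}$. Such a weight exists because these powers and the constant function are linearly independent. The average leaves $\Omega_\eta$ unchanged.

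### B.1 The region $w\le w_*$

Put $u=s\mu^2$ and $h=\sqrt s$. The Feynman–Kac formula gives

$$K=\int_0^{2\pi}\!\frac{dx}{\sqrt{4\pi s}}\Big\langle\exp\Big(-\!\int_0^1\!dv\,\big[u\sin^2(x+h\beta_v)-\eta h\sqrt u\cos(x+h\beta_v)\big]\Big)\Big\rangle+O\big(s^{-1/2}e^{-\pi^2/s}\big).\tag{B.1}$$

Here $\beta$ is a Brownian bridge with $\langle\beta_v^2\rangle=2v(1-v)$. The error comes from paths that wind around the circle. It is uniform because $h\sqrt u=w\le2$, and it contributes less than any power of $1/\mu$ to (A.1).

Expand the exponential in $h$ at fixed $u$. Its first factor is $e^{-\|G\|^2}$, where $G=\sqrt u\sin(x+h\beta)\in L^2[0,1]$. Every derivative of $e^{-\|G\|^2}$ with respect to $G$ is bounded. The $n$-th $h$-derivative of the full exponential is therefore at most

$$C_n(1+\sqrt u)^n(1+\max|\beta|)^n,$$

and all moments of $\max|\beta|$ are finite. Since $h^2\le w\le2$ for $\mu\geq1$, the Taylor remainder at order $2n$ is $O((h+w)^{2n})=O(w^n)$.

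Odd orders in $h$ vanish by the symmetry $(x,\beta)\to(x+\pi,-\beta)$. Each even order is $e^{-u\sin^2x}$ times a polynomial in $\sqrt u\sin x$ and $\sqrt u\cos x$. Monomials odd in either variable integrate to zero. Hence

$$D=\frac1{\sqrt{4\pi s}}\Big[\sum_{k=1}^{n-1}s^k\int_0^{2\pi}e^{-u\sin^2x}P_k\,dx+O(w^n)\Big],\tag{B.2}$$

where each $P_k$ is a polynomial in $u$ and $u\sin^2x$ without constant term. The remainder contributes $O(\mu w_*^{n-1})$ to (A.1), which is $O(\mu^{-N})$ for large enough $n$.

The averages $\langle\int\beta^2\rangle=\frac13$ and $\langle(\int\beta)^2\rangle=\frac16$ give

$$P_1=-\frac u3\cos2x+\frac{u^2}{12}\sin^22x+\frac\eta2\,u\cos^2x.$$

After an integration by parts in $x$, we may replace this by

$$P_1=\Big(\frac\eta2-\frac16\Big)u+\Big(\frac13-\frac\eta2\Big)u\sin^2x.\tag{B.3}$$

A monomial $u^i(u\sin^2x)^j$ in $P_k$ contributes to (A.1) the amount

$$-\frac{\mu^{2-2k}}{8\pi}\int_0^{\mu w_*}\!du\,u^{p-1}\phi_j(u),\qquad\phi_j(u)=\int_0^{2\pi}(u\sin^2x)^je^{-u\sin^2x}dx,$$

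where $p=k+i-1\ge0$. The integral converges at zero because $p+j\ge1$.

By Laplace's method, $\phi_j$ has an expansion at large $u$ in the powers $u^{-1/2},u^{-3/2},\dots$. Since $\mu w_*\ge\mu^{7/8}$, the integral equals a constant plus cutoff terms, to any required accuracy. The constant is the analytic continuation to $z=p$ of

$$\int_0^\infty du\,u^{z-1}\phi_j(u)=\Gamma(z+j)\int_0^{2\pi}|\sin x|^{-2z}dx=2\sqrt\pi\,\frac{\Gamma(z+j)\,\Gamma(\frac12-z)}{\Gamma(1-z)}.\tag{B.4}$$

This vanishes at every positive integer $z$. Only $p=0$ survives, which requires $k=1$ and $i=0$. That is the second term of (B.3), for which (B.4) equals $2\pi$. To all orders, and up to cutoff terms, this region therefore contributes

$$-\frac14\Big(\frac13-\frac\eta2\Big)=-\frac1{12}+\frac\eta8.\tag{B.5}$$

### B.2 The region $w\ge w_*$

Here $u\ge\mu^{7/8}$. Laplace's method expands $K_0$ in terms proportional to $\mu^{-j}w^{-1-j}$, which produce only cutoff terms.

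Eigenvalues of $L_\eta/\mu$ above $\mu^{1/4}$ contribute at most $e^{-w\mu^{1/4}/2}K(w_*/2\mu)$ to $K$. The second factor grows at most as a power of $\mu$ by (B.1), and $w\mu^{1/4}\ge\mu^{1/8}$. These eigenvalues are negligible.

To count the lower eigenvalues we use the localization argument of [17], with a partition of unity at distance $\mu^{-1/3}$ from the folds. The localization error and the anharmonic terms inside are both $O(\mu^{2/3})$. Outside, the potential exceeds a positive constant times $\mu^{4/3}$. By the min–max principle, the eigenvalues of $L_\eta/\mu$ up to order $\mu^{1/4}$ lie within $O(\mu^{-1/3})$ of the levels $r$ of section 5.5, with the stated multiplicities.

The term of order $\mu^{-j}$ in (5.11) is an even polynomial of degree $2j+2$. Perturbation theory therefore gives

$$\omega_r^2/\mu\sim r+\sum_{j\ge1}\mu^{-j}p_j(r),\tag{B.6}$$

with polynomials $p_j$. For fermions, the operators at the two folds are the products of $\partial_\sigma+\mathcal M$ and $-\partial_\sigma+\mathcal M$ in the two orders. Their series thus agree for $r>0$, and the series for $r=0$ vanishes.

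Each truncated eigenfunction is a finite combination of Hermite functions, and each order costs at most a factor $C(1+r)^2/\mu$. After a smooth cutoff at unit distance from the fold, the truncation to $n$ terms solves the eigenvalue equation with error $O(\mu^{-n/2})$, uniformly for $r\le\mu^{1/4}$. The spectral theorem and the counting above then give (B.6) with this uniform error.

In particular, the fermionic level $r=0$ is smaller than any power of $1/\mu$. It contributes a cutoff term plus $O(\omega_0)$.

For $r>0$, expanding $e^{-w\omega_r^2/\mu}$ gives finitely many terms $\mu^{-j}r^aw^le^{-wr}$, with remainder $O(\mu^{-n/2}(1+w)^ne^{-wr/2})$. For large $n$ the remainder is negligible after summation and integration. The sums over $r$ can also be extended to infinity with negligible error.

Each sum $\sum_rr^ae^{-wr}$ has a Laurent expansion at $w=0$. To any required accuracy, therefore,

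$$\int_{w_*}^\infty dw\,w^{l-3/2}\sum_{r>0}r^ae^{-wr}=\Gamma(l-\tfrac12)\,Z_\eta(l-\tfrac12-a)+\text{cutoff terms}.\tag{B.7}$$

The argument of $Z_\eta$ is a half-integer, so it avoids the pole. The first term of (B.7), multiplied by the prefactor $-\sqrt\mu/4\sqrt\pi$ from (A.1), is exactly what results from expanding $\frac12\omega_r$ in $1/\mu$ and replacing the sums over $r$ by $Z_\eta$. Each level $r>0$ occurs twice, so this region contributes $[\sum_{r>0}\omega_r]_\zeta$. Adding (B.5) proves (5.13).
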